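\documentclass[a4paper,11pt]{report}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,parskip,cite}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak}

\begin{document}

\title{A dispersive bound on the Higgs width\\ from off-shell production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Off-shell Higgs production lifts the flat direction of on-shell coupling fits if the couplings are constant, or if their energy dependence is given by a specified model. We replace this assumption by analyticity. All six form factors for spin-0 exchange in $gg\to ZZ$ are taken to be arbitrary functions of the energy, of polynomial growth and without singularities below the $ZZ$ threshold. We prove at leading order that $\mu_{\rm on}\Gamma_h/\Gamma_h^{\rm SM}\le C\bar\mu$, where $\bar\mu$ is a geometric mean of the off-shell signal strength with a known weight, and $C\simeq1.07$. The bound is attained for every lineshape, and it limits the untagged branching ratio without assuming coupling universality. We then include the interference with the continuum and find all the constraints that follow from upper limits on event counts in mass bins. Finally, a sum rule shows how much spectral weight lighter states must carry in order to evade the bound.
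\end{abstract}

\chapter{Introduction}

On-shell Higgs rates at the LHC measure products of couplings divided by the total width $\Gamma_h$. They are blind to an enhancement of the couplings that is compensated by an untagged decay mode. Above the $ZZ$ threshold, the Higgs-mediated part of $gg\to ZZ$ is sizeable and does not depend on the width~\cite{KP}, and Caola and Melnikov proposed to use it to lift this flat direction~\cite{CM} (see also~\cite{CEW}). For energy-independent couplings one has
\begin{equation}\label{eq:CM}
\mu_{\rm on}\,\frac{\Gamma_h}{\Gamma_h^{\rm SM}}=\mu\,,
\end{equation}
where $\mu_{\rm on}$ and $\mu$ are the on- and off-shell signals in units of their Standard Model (SM) values. This method underlies the present determinations of the width~\cite{CMS,ATLAS}, such as $\Gamma_h=5.1^{+2.0}_{-1.8}$~MeV from CMS.

The implications for physics beyond the SM (BSM) were studied in a report of the LHC Higgs Working Group~\cite{WG}. Its authors went from a universal coupling rescaling to the three-parameter space $(\tilde\kappa_{\rm univ},\kappa_b,\BR_{\rm exo})$, and expressed these parameters through three measured rates. They found that off-shell production is the leading probe at the HL-LHC for an untagged branching ratio $\BR_{\rm exo}\gtrsim0.2$. In that analysis the couplings are constants.

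It is well known that Eq.~\eqref{eq:CM} fails in the presence of higher-dimensional operators, new particles in the gluon-fusion loop or additional scalars~\cite{Gainer,ES,AGPS,ESS,Logan}. The most complete assessments we know of are two recent ones. Stylianou and Weiglein examined three extensions of the SM by one scalar, and found that the limit on the width is weakened by up to a factor of about two once other constraints are imposed~\cite{SW}. CMS profiled a set of additional couplings and found a modest loss of precision~\cite{CMS}. Both studies cover families of amplitudes with finitely many parameters. This leaves several questions open. Does any bound survive when the energy dependence is arbitrary? If so, what is the best one? And what must a theory contain in order to evade it?

We answer these questions for new physics in the spin-0 exchange amplitude. If its form factors have no singularities below some $s_0\ge4m_Z^2$, then Eq.~\eqref{eq:CM} is replaced by
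\begin{equation}\label{eq:main}
\mu_{\rm on}\,\frac{\Gamma_h}{\Gamma_h^{\rm SM}}\;\le\;C\,\exp\left[\frac1\pi\int_{s_0}^\infty\frac{ds}{s-m_h^2}\sqrt{\frac{s_0-m_h^2}{s-s_0}}\;\ln\mu(s)\right],
\end{equation}
where $s=m_{ZZ}^2$. The constant $C$ is kinematic, and equals $1.07$ for $s_0=4m_Z^2$. No parametrisation, expansion in $s/\Lambda^2$ or weak coupling of the new physics is needed, and under these assumptions the inequality is optimal.

The technique of bounding a coupling by the modulus of an amplitude on its cut goes back to Geshkenbein, Ioffe, Meiman and Okubo~\cite{GIM,Okubo}. It is widely used for hadronic form factors~\cite{dRT,BGL,AC}, also with cuts below threshold~\cite{sub}, and in the S-matrix bootstrap~\cite{boot}. We take the conformal map, outer functions and Blaschke factors from that literature. To our knowledge they have not been applied to the Higgs width. Doing so requires a treatment of the kinematic constraints among the helicity amplitudes, which determine $C$, and of the interfering continuum.

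We work at leading order in the SM couplings, with stable $Z$ bosons, a narrow Higgs and only the top loop in the SM signal. We do not derive a limit from present data, since that requires differential SM predictions and a new experimental fit.

The paper is organised as follows. Chapter~\ref{ch:bound} derives Eq.~\eqref{eq:main} and its consequences for the flat direction. Chapter~\ref{ch:int} includes the interference and gives a rough estimate for the HL-LHC. Chapter~\ref{ch:light} treats states below threshold, and Chapter~\ref{ch:concl} concludes. The standard theorems that we use are stated in Appendix~\ref{app}.

\chapter{What do off-shell data imply if the couplings depend on energy?}\label{ch:bound}

In this chapter we find the exact range of the on-shell couplings that is compatible with a given off-shell signal.

\section{Going beyond constant couplings}

We split the $gg\to ZZ$ amplitude into the continuum, made of box diagrams, and the signal, made of all $s$-channel spin-0 exchanges and $J=0$ contact terms. The signal requires equal gluon helicities, $\pm\pm$. For $Z$ bosons with momenta $q_i$ and polarisations $\epsilon_i$, its general form is, up to an overall phase,
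\begin{align}
\mathcal M_\pm&=\delta^{AB}\,\frac{\alpha_sm_Z^2}{3\pi v^2}\,\frac{sF_t(s)}{s-m_h^2}\,\big(T[f]\pm i\,T[\tilde f]\big)\,,\label{eq:amp}\\
T[f]&=f_1(s)\,\epsilon_1^*\!\cdot\epsilon_2^*+f_2(s)\,\frac{(\epsilon_1^*\!\cdot q_2)(\epsilon_2^*\!\cdot q_1)}{m_Z^2}+f_3(s)\,\frac{\varepsilon_{\alpha\beta\gamma\delta}\,\epsilon_1^{*\alpha}\epsilon_2^{*\beta}q_1^\gamma q_2^\delta}{m_Z^2}\,.\nonumber
\end{align}
The functions $f_i$ and $\tilde f_i$ multiply the structures $GG$ and $G\widetilde G$. We have factored out the top-loop function
\begin{equation}\label{eq:Ft}
F_t(s)=3\int_0^1dy_1\int_0^{1-y_1}dy_2\;\frac{1-4y_1y_2}{1-y_1y_2\,s/m_t^2}\,,
\end{equation}
so that in the SM $f_1=1$ and the other five form factors vanish.

Let $x=s/(2m_Z^2)-1$, and use linear polarisations in the centre-of-mass frame. Up to signs, $T[f]$ equals $f_1$ for each of the two parallel transverse configurations, and $\sqrt{x^2-1}\,f_3$ for each of the two perpendicular ones. For two longitudinal bosons it equals
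\begin{equation}
L=xf_1+(x^2-1)f_2\,.
\end{equation}
The cross terms between $f$ and $\tilde f$ cancel in the sum over gluon helicities. The signal strength at fixed $s$, without interference, is therefore
\begin{equation}\label{eq:mu}
\mu(s)=\frac{2|f_1|^2+|L|^2+2(x^2-1)|f_3|^2+(f\to\tilde f)}{2+x^2}\,.
\end{equation}

We make two assumptions.
\begin{itemize}
\item[(A)] For some $s_0\ge4m_Z^2$, each form factor $f$ is \emph{admissible}. This means that $f$ is holomorphic outside the cut $[s_0,\infty)$, that it is real for real $s<s_0$, and that $|P(s)f(s)|\le{\rm const}\,(1+|s|)^n$ for some $n$ and some polynomial $P$ whose zeros, if any, lie on the cut. The factor $P$ allows for zero-width resonances.
\item[(B)] On its mass shell, the Higgs boson is described by coupling modifiers $\kappa_i$, as in~\cite{WG}. In particular, its coupling to $Z$ bosons has the SM tensor structure and does not depend on their virtualities. At $s=m_h^2$ we then have
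\begin{equation}\label{eq:pole}
f_1=\rho\cos\phi\,,\quad\tilde f_1=\rho\sin\phi\,,\quad f_{2,3}=\tilde f_{2,3}=0\,,\qquad\rho^2=\kappa_g^2\kappa_Z^2=\mu_{\rm on}\frac{\Gamma_h}{\Gamma_h^{\rm SM}}\,,
\end{equation}
where $\rho\ge0$ and $\phi$ is the $CP$ angle of the gluon coupling.
\end{itemize}
Assumption (B) can be tested with on-shell distributions, and leaves the form factors free away from the pole.

\head{Which theories are covered?}

The numerator in Eq.~\eqref{eq:Ft} is non-negative. Hence $F_t>0$ for real $s\le4m_t^2$, while ${\rm Im}\,F_t\ne0$ off the real axis and on the cut above $4m_t^2$. Since also $F_t\propto\ln^2(-s)/s$ at large $|s|$, the function $1/F_t$ is admissible for $s_0\le4m_t^2$. For such $s_0$, assumption (A) covers any combination of the following, provided the new poles and thresholds lie at or above $s_0$.
\begin{itemize}
\item Modified top Yukawa and contact $hgg$ couplings~\cite{AGPS}, for which $f_1=\kappa_Z(\kappa_t+12\pi^2c_{gg}/F_t)$, their $CP$-odd analogues, and $J=0$ contact terms of any dimension.
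\item Coloured particles in the gluon-fusion triangle~\cite{ES,SW}, which add a multiple of their loop function divided by $F_t$.
\item Additional scalars~\cite{ESS,Logan,SW}. A narrow one with mass $m_S$ and coupling product $g_S=\kappa_t^S\kappa_Z^S$ adds $g_S(s-m_h^2)/(s-m_S^2)$ to $f_1$.
\item Loop corrections to the Higgs propagator and vertices, as in portal models~\cite{GHM,SW}.
\end{itemize}
The untagged decay itself produces a cut below $s_0$. For the light scalar of~\cite{WG} its effect is of relative order $\Gamma_h/m_h$, and is dropped in the narrow-width approximation. Larger effects of light states, including the decays of a broad scalar into them, are treated in Chapter~\ref{ch:light}.

\section{A change of variables}

The helicity amplitudes are not independent analytic functions, because $L=\pm f_1$ at $x=\pm1$. We remove these constraints in three steps.

{\bf \#1} Let $x_0$ and $x_h$ be the values of $x$ at $s_0$ and $m_h^2$, and define
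\begin{equation}
k=\sqrt{x_0-x}\,,\qquad k_h=\sqrt{x_0-x_h}\,,\qquad z=\frac{k_h-k}{k_h+k}\,.
\end{equation}
The cut plane corresponds to ${\rm Re}\,k>0$ and to $|z|<1$, with the Higgs pole at $z=0$. On the upper side of the cut $k=-i|k|$ and $z=e^{i\theta}$, where $\tan^2(\theta/2)=(s-s_0)/(s_0-m_h^2)$. The uniform probability measure in $\theta\in[0,\pi]$ is
\begin{equation}\label{eq:omega}
d\omega=\frac{d\theta}{\pi}=\frac1\pi\sqrt{\frac{s_0-m_h^2}{s-s_0}}\;\frac{ds}{s-m_h^2}\,.
\end{equation}
We also set
\begin{equation}
k_\pm=\sqrt{x_0\pm1}\,,\qquad\ell=\sqrt{x_0+i\sqrt2}\,,\qquad Q(k)=(k+\ell)(k+\ell^*)\,,
\end{equation}
with ${\rm Re}\,\ell>0$. Since $k$ is imaginary on the cut, we have there
\begin{equation}\label{eq:moduli}
|k+k_\pm|^2=x\pm1\,,\qquad|Q|^2=|\ell^2-k^2|^2=2+x^2\,,\qquad\left|\frac{k_-+k}{k_--k}\right|=1\,.
\end{equation}

{\bf \#2} To deal with the point $x=-1$ we introduce the two-component vector
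\begin{equation}
u=f_1\,p+(x-1)f_2\,p'\,,\quad p=\frac1{\sqrt3}\begin{pmatrix}2-x\\ \sqrt2\,(k+k_+)^2\end{pmatrix},\quad p'=\frac1{\sqrt3}\begin{pmatrix}-1-x\\ \sqrt2\,(k+k_+)^2\end{pmatrix}.
\end{equation}
Its first component is $(2f_1-L)/\sqrt3$. Using $f_1+L=(x+1)[f_1+(x-1)f_2]$ for the second, we find on the cut
\begin{equation}\label{eq:unorm}
\|u\|^2=\tfrac13|2f_1-L|^2+\tfrac23|f_1+L|^2=2|f_1|^2+|L|^2\,.
\end{equation}

{\bf \#3} At $x=1$, that is at $k=k_-$, the vector $u$ is parallel to $p(k_-)$. Let $\hat n$ be the unit vector along $p(k_-)$, and $\hat n_\perp$ a real unit vector orthogonal to it. We define
\begin{equation}\label{eq:V}
V_1=\frac{\hat n\cdot u}{Q}\,,\qquad V_2=\frac{k_-+k}{k_--k}\,\frac{\hat n_\perp\cdot u}{Q}\,,\qquad V_3=\frac{\sqrt2\,(k+k_+)(k+k_-)}{Q}\,f_3\,,
\end{equation}
and $V_{4,5,6}$ in the same way from $\tilde f$.

The six-component vector $V$ has three properties.
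\begin{itemize}
\item[(i)] \emph{$V$ is admissible if and only if the form factors are.} Both $\hat n_\perp\cdot p$ and $x-1=k_-^2-k^2$ are polynomials in $k$ divisible by $k_--k$. Thus $Q\,(V_1,V_2)$ is obtained from $(f_1,f_2)$ by a real polynomial matrix in $k$. Since $\det(p,p')=\sqrt2(k+k_+)^2$, its determinant is $\pm\sqrt2(k+k_+)^2(k+k_-)^2$. Sums and products of admissible functions are admissible, and so are $k$, $1/Q$ and $1/(k+k_\pm)$. This includes the case $k_-=0$, where $1/k=k/(x_0-x)$. The map and its inverse therefore both preserve admissibility.
\item[(ii)] \emph{On the cut, $\mu=\|V\|^2$.} This follows from Eqs.~\eqref{eq:mu}, \eqref{eq:moduli} and \eqref{eq:unorm}.
\item[(iii)] \emph{The conditions on the form factors in Eq.~\eqref{eq:pole} are equivalent to $V(m_h^2)=\rho\,e_\phi/\sqrt C$,} where $e_\phi$ is a real unit vector. Indeed, let $\xi$ be the SM value of $(V_1,V_2,V_3)$ at $m_h^2$. Then $e_\phi=(\xi\cos\phi,\xi\sin\phi)/\|\xi\|$ and $C=\|\xi\|^{-2}$, or explicitly
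\begin{equation}\label{eq:C}
C=Q(k_h)^2\left[\big(\hat n\cdot p(k_h)\big)^2+\Big(\frac{k_-+k_h}{k_--k_h}\Big)^2\big(\hat n_\perp\cdot p(k_h)\big)^2\right]^{-1}.
\end{equation}
\end{itemize}

For $s_0=4m_Z^2$ we have $k_-=0$, and Eq.~\eqref{eq:C} becomes
\begin{equation}
C=\frac{3\,|k_h+\ell|^4}{(2-x_h)^2+2(k_h+\sqrt2)^4}\simeq1.073\,,
\end{equation}
using $x_h=-0.0605$, $k_h=1.0298$ and $\ell=1.1688+0.6050\,i$. For $\sqrt{s_0}=250\GeV$ one finds $C\simeq1.03$. For every $s_0$ we have $C<3/2$, because $|\ell|\le k_+$ and the bracket in Eq.~\eqref{eq:C} is at least $\|p(k_h)\|^2>\frac23(k_h+k_+)^4$.

\section{The bound on the width}

We denote the geometric mean of the signal strength by
\begin{equation}
\bar\mu=\exp\int d\omega\,\ln\mu(s)\,.
\end{equation}

{\bf Result 1.} \emph{Under assumptions (A) and (B),
\begin{equation}\label{eq:R1}
\rho^2\le C\,\bar\mu\,.
\end{equation}
Conversely, let $\mu(s)$ be any polynomially bounded lineshape with $\int d\omega\,|\ln\mu|<\infty$. For every $\phi$ and every $\rho$ allowed by Eq.~\eqref{eq:R1}, there are admissible form factors that obey Eq.~\eqref{eq:pole} and give this lineshape.}

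To derive the bound, consider the admissible function
\begin{equation}\label{eq:R}
R(s)=\sqrt C\;e_\phi\cdot V(s)\,.
\end{equation}
By (iii) we have $R(m_h^2)=\rho$, and by (ii) we have $|R|^2\le C\mu$ on the upper side of the cut. As $R$ is real below $s_0$, its modulus is the same on the lower side. Jensen's inequality, (H2) in Appendix~\ref{app}, gives
\begin{equation}
\ln\rho^2\le\int d\omega\,\ln|R|^2\le\ln C+\int d\omega\,\ln\mu\,.
\end{equation}
This proves Eq.~\eqref{eq:R1}, and with it Eq.~\eqref{eq:main}.

For the converse, let $\Phi$ be the outer function (H1) with $|\Phi|^2=\mu$ on the cut. A bound $\mu\le{\rm const}\,|k+1|^m$ on the cut extends to $|\Phi|^2$ in the whole plane, because $\ln|\Phi|$ and $\ln|k+1|$ are the Poisson integrals of their boundary values. Hence $\Phi$ is admissible, and so is
\begin{equation}
V=\frac{z+t}{1+tz}\,\Phi\,e_\phi\,,\qquad0\le t\le1\,.
\end{equation}
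This vector has $\|V\|^2=\mu$ on the cut and $V(m_h^2)=t\sqrt{\bar\mu}\,e_\phi$. By (i)--(iii) it defines the required form factors, with $\rho^2=t^2C\bar\mu$. This completes the proof.

Optimality refers here to the class of amplitudes defined by (A) and (B); we do not claim that each of them has an ultraviolet completion. If the $ZZ$ tensor structure is the SM one also off shell, we may take $R=f_1\cos\phi+\tilde f_1\sin\phi$, and $C$ is replaced by 1. Arbitrary Lorentz structures thus cost only 7\% for $s_0=4m_Z^2$.

\head{A check with a second scalar}

Logan's mechanism for hiding a large width~\cite{Logan} uses a scalar with $g_S=1-\rho<0$, for which
\begin{equation}\label{eq:logan}
f_1=\frac{s-s_*}{s-m_S^2}\,,\qquad s_*=m_h^2+\rho\,(m_S^2-m_h^2)\,.
\end{equation}
Here $\mu\to1$ at high energy for any $\rho$. If $m_S^2\ge s_0$, however, both the pole and the zero lie on the cut, so $f_1$ is outer and $\bar\mu=\rho^2$ exactly. The enhancement has moved to lower masses, and the geometric mean retains all of it.

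\head{Non-universal couplings}

Let all the $\kappa_i$ be independent, and let $\BR_{\rm exo}$ include all non-SM decays. With $\gamma=\Gamma_h/\Gamma_h^{\rm SM}$, the on-shell rates for $q\bar q\to Z(h\to X)$ are $\mu_{Zh,X}=\kappa_Z^2\kappa_X^2/\gamma$. It follows that
\begin{equation}
1-\BR_{\rm exo}=\frac1{\kappa_Z^2}\sum_X\BR^X_{\rm SM}\,\mu_{Zh,X}\,,\qquad\kappa_Z^4=\gamma\,\mu_{Zh,ZZ}=\rho^2\,\frac{\mu_{Zh,ZZ}}{\mu_{\rm on}}\,.
\end{equation}
For the three-parameter space of~\cite{WG}, where $\rho=\tilde\kappa_{\rm univ}^2$, this is the relation given there. Result~1 turns it into a limit for arbitrary couplings and form factors,
\begin{equation}\label{eq:BR}
\BR_{\rm exo}\le1-\sqrt{\frac{\mu_{\rm on}}{C\,\bar\mu\;\mu_{Zh,ZZ}}}\;\sum_X\BR^X_{\rm SM}\,\mu_{Zh,X}\,.
\end{equation}
Unmeasured channels may be dropped from the sum. Along the universal flat direction the limits are $\kappa_{\rm univ}^4\le C\bar\mu$ and $\BR_{\rm exo}\le1-(C\bar\mu)^{-1/2}$.

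\head{Which masses matter?}

The weight of the region $m_{ZZ}>M$ is
\begin{equation}\label{eq:tail}
\eta(M)=\frac2\pi\arcsin\sqrt{\frac{s_0-m_h^2}{M^2-m_h^2}}\,.
\end{equation}
Take $s_0=4m_Z^2$. The window below $220\GeV$, which is excluded in~\cite{CMS}, then carries 48\% of the weight. By the converse part of Result~1, a signal enhanced by a factor $Y$ in this window, and SM-like everywhere above it, is compatible with $\rho^2=C\,Y^{0.48}$. A bound of this generality therefore needs data from the threshold region.

High masses carry little weight: $\eta(1.5\TeV)=0.057$ and $\eta(3\TeV)=0.028$. They can be controlled by unitarity. For normalised colour-singlet states the SM signal has a partial wave $|a_0|\simeq\alpha_s|sF_t|/(48\pi^2v^2)$, which is about $3.6\times10^{-3}$ at $1.5\TeV$ and grows slowly. The condition $\sum|a_0|^2\le1/4$, summed over final states, allows about $2\times10^4$ times the SM signal for each of the two gluon states. The $J=0$ continuum is negligible on this scale. If $\mu\le4\times10^4$ above $M$ and $\mu\le\mu_1$ below $M$, Result~1 gives
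\begin{equation}\label{eq:two}
\mu_{\rm on}\frac{\Gamma_h}{\Gamma_h^{\rm SM}}\le C\,(4\times10^4)^{\eta}\,\mu_1^{1-\eta}\simeq\begin{cases}1.96\,\mu_1^{0.94}&M=1.5\TeV\,,\\ 1.45\,\mu_1^{0.97}&M=3\TeV\,.\end{cases}
\end{equation}
Note that $\mu_1$ must hold at each mass. It is not the result of a fit with constant signal strength.

\head{Summary}

A signal lineshape is compatible with exactly the range $0\le\rho^2\le C\bar\mu$. If the on-shell rate is SM-like and the off-shell signal does not exceed the SM one between threshold and $1.5\TeV$, no amplitude obeying (A) and (B) can hide more than about a doubling of the width. This holds even if it saturates unitarity at higher energies.

\chapter{Event counts and the interfering continuum}\label{ch:int}

Experiments count events in mass bins, and the signal interferes with the continuum. A large $\mu(s)$ could then be masked by a suitable phase, or by its distribution within a bin. We now optimise over both.

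\section{The complete set of constraints}

We take the continuum as known. If it depends on further parameters, such as the $Zt\bar t$ couplings~\cite{AGPS2}, the results apply at each value of them. Its $J=0$ part can be written in the form~\eqref{eq:amp} and mapped by Eq.~\eqref{eq:V} to a vector, which we call $-B(s)$. This vector is needed only on the cut, and no analyticity is assumed for it.

Different partial waves do not interfere after integration over angles. The expected number of events in bin $i$ of a finite set of bins is thus
\begin{equation}\label{eq:N}
N_i[V]=N_i^\perp+\int dS_i\;\|V-B\|^2\,.
\end{equation}
Here $dS_i$ is the SM signal-only yield of the bin, differential in the true value of $s$, and may include the mass resolution. The constant $N_i^\perp\ge0$ contains the other partial waves and the non-interfering backgrounds. The unitarity limit beyond the last bin has the same form. We count it as one more bin, with $dS_i=d\omega$ in that region and $N_i^\perp=0$.

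Choose weights $\lambda_i>0$ and set $w=\sum_i\lambda_i\,dS_i/d\omega$. We assume that $w$, $\ln w$ and $w\|B\|^2$ are integrable with respect to $d\omega$; in particular, the bins cover the whole cut. These conditions do not depend on the choice of the $\lambda_i$. Let $O(z)$ be the outer function with $|O|^2=w$, and define real vectors $B_j$ for integer $j$:
\begin{equation}
O(0)^2=\exp\int d\omega\,\ln w\,,\qquad B_j=\int d\omega\;{\rm Re}\big(z^{-j}\,O\,B\big)\,.
\end{equation}
None of these quantities depends on the form factors.

{\bf Result 2.} \emph{Assume (A) and (B), and let the counts obey upper limits $N_i\le\bar N_i$. Then for all positive weights
\begin{equation}\label{eq:R2}
\left\|\frac{O(0)}{\sqrt C}\,\rho\,e_\phi-B_0\right\|^2\le\sum_i\lambda_i\big(\bar N_i-N_i^\perp\big)-\sum_{j<0}\|B_j\|^2\,.
\end{equation}
Conversely, suppose that $(\rho,\phi)$ satisfies Eq.~\eqref{eq:R2} for all positive weights. Then for every $\delta>0$ there are admissible form factors with these on-shell couplings and with $N_i\le\bar N_i+\delta$ in all bins.}

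Equation~\eqref{eq:R2} generalises the quadratic relation between the off-shell rate and $\tilde\kappa_{\rm univ}^2$ used in~\cite{WG}. Since $O(0)>0$, each choice of weights gives a finite upper limit on the width. Additional non-interfering sources of events cannot invalidate it.

\head{Derivation of the inequality}

Extend $B$ to the lower half of the unit circle by complex conjugation. The $B_j$ are then the Fourier coefficients of $OB$. If the counts are finite, $OV$ is square integrable on the circle. By (H3) its Fourier coefficients $c_j$ vanish for $j<0$, and $c_0=O(0)V(m_h^2)=O(0)\rho\,e_\phi/\sqrt C$. Parseval's identity gives
\begin{equation}\label{eq:pars}
\sum_i\lambda_i\big(N_i-N_i^\perp\big)=\int d\omega\,\|OV-OB\|^2=\sum_{j<0}\|B_j\|^2+\|c_0-B_0\|^2+\sum_{j>0}\|c_j-B_j\|^2\,.
\end{equation}
Dropping the last sum proves Eq.~\eqref{eq:R2}.

\head{Derivation of the converse}

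We first show that the last sum in Eq.~\eqref{eq:pars} can be made arbitrarily small at fixed $(\rho,\phi)$. Take $V=\rho\,e_\phi/\sqrt C+z\,\Pi(z)$, where $\Pi$ is a vector of polynomials. By (H4), the functions $zO\Pi$ approximate any square-summable series in positive powers of $z$. As $O$ and $OB$ have real Fourier coefficients, we can choose $\Pi$ with real coefficients, and then $V$ is admissible. Hence Eq.~\eqref{eq:R2} is equivalent to
\begin{equation}\label{eq:inf}
\sum_i\lambda_i\bar N_i\ge\inf_V\sum_i\lambda_iN_i[V]\,,
\end{equation}
where the infimum runs over admissible $V$ with the given value at $m_h^2$.

Let $\mathcal K$ be the set of vectors $y$ such that $y_i\ge N_i[V]$ for all $i$, for at least one such $V$. This set is non-empty, and it is convex because each $N_i[V]$ is convex. Suppose that $\bar N$ is not in its closure. A separating hyperplane then gives a vector $\lambda$ with $\lambda\cdot\bar N<\inf_{y\in\mathcal K}\lambda\cdot y$. All $\lambda_i$ are non-negative, since each $y_i$ can be increased freely within $\mathcal K$. As $y_i\ge0$ on $\mathcal K$, the strict inequality survives a small increase of all the $\lambda_i$, which makes them positive. This contradicts Eq.~\eqref{eq:inf}. Thus $\bar N$ lies in the closure of $\mathcal K$, as claimed.

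\section{A rough estimate for the HL-LHC}

Evaluating Eq.~\eqref{eq:R2} requires the function $B(s)$, which we have not computed. To indicate the size of the effect we use the $3\,{\rm ab}^{-1}$ yields of~\cite{AGPS}, listed in Table~\ref{tab}. Unlike Results~1--3, this section relies on approximations whose error we do not control.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_{4\ell}$ [GeV]&$\omega_i$&$S_i$&$N_i^{\rm SM}$&$r_i$\\ \hline
250--400&0.614&381&38148&0.90\\
400--600&0.145&423&7899&0.67\\
600--800&0.064&139&1567&0.76\\
800--1100&0.050&59&554&0.85\\
1100--1500&0.034&16.5&152.5&0.94\\
$>1500$&0.093&--&--&--\\ \hline
\end{tabular}
\caption{Weights $\omega_i$ from Eq.~\eqref{eq:tail} for $\sqrt{s_0}=250\GeV$. The signal-only yields $S_i$, total yields $N_i^{\rm SM}$ and interference terms $-2r_iS_i$ are taken from Eqs.~(3.19) and (3.20) of~\cite{AGPS}.}\label{tab}
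\end{table}

We set $\sqrt{s_0}=250\GeV$ and keep only $f_1$. The integrand in Eq.~\eqref{eq:N} is then $|f_1-r(s)|^2$ plus a term independent of $f_1$, where $r(s)$ is fixed by the continuum. We approximate $r(s)$ by the real constant $r=0.77$ that follows from the inclusive coefficients of~\cite{WG}, so that $f_1-r$ is admissible. Let $\nu_i$ be the average of $|f_1-r|^2$ in bin $i$ with weight $dS_i/S_i$. Applying (H2), and then the concavity of the logarithm in each bin, gives
\begin{equation}\label{eq:est}
(\rho-r)^2\le\prod_i\big(e^{D_i}\nu_i\big)^{\omega_i}\,,\qquad D_i=\int_{{\rm bin}\ i}\frac{d\omega}{\omega_i}\,\ln\frac{d\omega/\omega_i}{dS_i/S_i}\,.
\end{equation}
For SM-like data with statistical errors only, the five measured bins have $\nu_i=(1-r)^2+\chi_i\sqrt{N_i^{\rm SM}}/S_i$, with $\sum_i\chi_i^2\le1$ at $1\sigma$. The right-hand side of Eq.~\eqref{eq:est} is a product of three factors.
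\begin{itemize}
\item The measured bins give $\prod_i\nu_i^{\omega_i}\lesssim0.36$, with the maximum at $\chi\simeq(0.87,0.34,0.22,0.20,0.19)$.
\item Taking $dS_i/dm_{4\ell}$ flat within each bin gives $D_1\simeq0.5$ and $\exp\sum_i\omega_iD_i\simeq1.4$.
\item The unitarity limit above $1.5\TeV$ gives $(2\times10^4)^{0.093}\simeq2.5$.
\end{itemize}
We obtain $\rho\lesssim1.9$, that is $\Gamma_h/\Gamma_h^{\rm SM}\lesssim3.6$ and $\BR_{\rm exo}\lesssim0.5$ along the flat direction. For constant couplings the same inputs give $\kappa_{\rm univ}\lesssim1.10$, close to the value $1.09$ of~\cite{WG}, and $\Gamma_h/\Gamma_h^{\rm SM}\lesssim1.5$. In this estimate an arbitrary form factor weakens the limit on the width by a factor between two and three.

\chapter{Short notes on light states}\label{ch:light}

We now relax assumption (A) by allowing singularities below $s_0$. We keep the definitions~\eqref{eq:V} and~\eqref{eq:R}, whose coefficients are real and regular there.

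\section{Narrow scalars}

Suppose that the form factors are admissible except for finitely many simple poles at $m_a^2<s_0$, with $m_a\ne m_h$, and let $z_a=z(m_a^2)$. Multiplying $V$ by $\prod_a(z-z_a)/(1-z_az)$ removes the poles and leaves $\mu(s)$ unchanged. Result~1 then gives
\begin{equation}\label{eq:poles}
\rho^2\le C\,\bar\mu\,\prod_az_a^{-2}\,,
\end{equation}
whatever the couplings of the new scalars. Dividing the extremal $V$ of Result~1 by the same product shows that this bound is attained.

The bound degrades quickly. For $s_0=4m_Z^2$, one scalar at $170\GeV$ costs a factor of about 9, and the factor diverges as $m_a\to m_h$. The divergence is realised by Eq.~\eqref{eq:logan}, where $f_1\to1$ on the whole cut as $m_S\to m_h$ at fixed $\rho$. Some information on light states is therefore indispensable.

\section{A sum rule for a general light spectrum}

Let the form factors be holomorphic off the positive real axis, real for $s<0$ and polynomially bounded at large $|s|$. Let them be continuous up to the real axis from either side, apart from finitely many simple poles below $s_0$. We keep assumption (B) and define, for $s<s_0$, the spectral function
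\begin{equation}
\sigma(s)=-\frac1\pi\,{\rm Im}\,\frac{R(s+i0)-\rho}{s-m_h^2}\,,
\end{equation}
which we assume to be integrable near $m_h^2$. It need not be positive. For $\phi=0$, a narrow scalar contributes $g_S\,R_{\rm SM}(m_S^2)\,\delta(s-m_S^2)$, where $R_{\rm SM}$ is the function~\eqref{eq:R} in the SM.

{\bf Result 3.} \emph{Suppose that $\mu\le\mu_{\max}$ for $s\ge s_0$, where $\mu_{\max}(s)$ is smooth, polynomially bounded and bounded away from zero. Let $\bar\mu_{\max}$ be its geometric mean, and $\Psi$ the outer function with $|\Psi|^2=C\mu_{\max}$. Then}
\begin{equation}\label{eq:R3}
\left|\,\rho+\int_0^{s_0}ds\,K(s)\,\sigma(s)\right|\le\sqrt{C\,\bar\mu_{\max}}\;,\qquad K(s)=\frac{k_h\,\Psi(m_h^2)}{k(s)\,\Psi(s)}>0\,.
\end{equation}

To derive this, note that $1/\Psi$ is bounded. The ratio $R/\Psi$ therefore grows at most polynomially, and its modulus is at most 1 on both sides of $[s_0,\infty)$. By the Phragm\'en--Lindel\"of principle it is bounded at large $|s|$. The function
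\begin{equation}
G(s)=\frac{k_h}{k}\,\frac{R(s)}{\Psi(s)\,(s-m_h^2)}
\end{equation}
is then $O(|s|^{-3/2})$, and Cauchy's theorem gives $\int ds\,{\rm Im}\,G(s+i0)=0$. Below $s_0$ both $k$ and $\Psi$ are real, so that $-{\rm Im}\,G/\pi=[\rho\,\delta(s-m_h^2)+K\sigma]/\Psi(m_h^2)$. Above $s_0$ we have $k=-i|k|$, so that ${\rm Im}\,G\,ds/\pi={\rm Re}(R/\Psi)\,d\omega$. Hence
\begin{equation}
\rho+\int_0^{s_0}ds\,K\sigma=\Psi(m_h^2)\int d\omega\;{\rm Re}\,\frac R\Psi\,.
\end{equation}
The last integral has modulus at most 1, and $\Psi(m_h^2)^2=C\bar\mu_{\max}$. This proves Eq.~\eqref{eq:R3}.

Since $K(m_h^2)=1$, off-shell data constrain the Higgs residue plus a weighted sum over all other spin-0 states below $s_0$. A theory that exceeds the limit $\sqrt{C\bar\mu_{\max}}$ on $\rho$ by an amount $\Delta$ must have $\int ds\,K\sigma\le-\Delta$. This gives searches for light scalars a definite target.

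\chapter{Summary and conclusions}\label{ch:concl}

We have shown that off-shell production lifts the on-shell flat direction without any model for the energy dependence of the Higgs couplings. It suffices that the spin-0 form factors are analytic, of polynomial growth and free of singularities below the measured region. The width then obeys the optimal bound~\eqref{eq:main}, and the untagged branching ratio obeys Eq.~\eqref{eq:BR} for arbitrary non-universal couplings. With a known continuum, Eq.~\eqref{eq:R2} gives all the constraints that follow from upper limits on angle-integrated counts. Light states enter through the single integral in Eq.~\eqref{eq:R3}.

For experimental analyses, the main lesson is that the weight~\eqref{eq:omega} is concentrated near threshold. About half of it lies between $2m_Z$ and $220\GeV$, outside the signal region of~\cite{CMS}.

Turning these results into a limit from data will require the $J=0$ projection of the box amplitudes. Higher-order SM corrections, the $Z$ width and the angular acceptance must also be included. Unknown new box contributions are not covered by our argument and have to be constrained separately.

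\appendix
\chapter{Notation and conventions}\label{app}

We use $m_h=125\GeV$, $m_Z=91.19\GeV$, $m_t=173\GeV$ and $v=246\GeV$, and $\alpha_s=0.09$ in the unitarity estimate. Vector norms are Euclidean, and equalities on the cut hold almost everywhere. Functions given on the upper half of the unit circle are extended to the lower half by complex conjugation, so that the average of $F$ over the circle is $\int d\omega\,{\rm Re}\,F$. The space $H^2$ consists of the power series in $z$ with square-summable coefficients.

We use the following standard theorems~\cite{Duren}.
\begin{itemize}
\item[(H1)] If $w\ge0$ and $\ln w$ is integrable on the circle, the \emph{outer function}
\[
O(z)=\exp\left[\frac1{4\pi}\int_{-\pi}^{\pi}d\theta\;\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\ln w(\theta)\right]
\]
is holomorphic and non-zero in the disc, and $|O|^2=w$ on the circle. It is positive for real $z$ if $w$ is even, and belongs to $H^2$ if $w$ is integrable. Constant phases aside, polynomials without zeros in the open disc are outer, and so are products and quotients of outer functions.
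\item[(H2)] The Smirnov class $N^+$ consists of the quotients of a bounded holomorphic function by a bounded outer function. It is closed under sums and products and contains $H^2$. Every $F\in N^+$ has boundary values, and $\ln|F(0)|$ is at most the average of $\ln|F|$ over the circle. Equality holds if $F$ is outer.
\item[(H3)] (Smirnov) A function in $N^+$ with square-integrable boundary values belongs to $H^2$. Its Fourier series on the circle is its Taylor series.
\item[(H4)] (Beurling) If $O\in H^2$ is outer, its polynomial multiples are dense in $H^2$.
\end{itemize}

Admissible functions belong to $N^+$. To see this, note that $k=k_h(1-z)/(1+z)$, so by (H1) the function $k+y$ is outer for every constant $y$ with ${\rm Re}\,y\ge0$. A zero of $P$ at $x_1\ge x_0$ contributes the factor $x_1-x=(k+i\sqrt{x_1-x_0})(k-i\sqrt{x_1-x_0})$, so $P$ is outer. For large $m$, both $Pf/(k+1)^m$ and $P/(k+1)^m$ are bounded, the second is outer, and their quotient is $f$.

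\end{document}
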